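\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathbf X}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}

\title{Neutron star solutions in non-perturbative quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct static stars that solve the full fourth order field equations of $R+\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}$ gravity. The couplings are small, with $\beta(3\alpha+\beta)\neq0$, but the gravitational field may be strong. The equation of state (EoS) is smooth and has polytropic index $1<n<2$ at the surface. We consider stars whose curvature stays bounded and falls off like that of the Schwarzschild metric. If the theory has no tachyon, we prove that there is exactly one such star for each central pressure. The model $R+\beta R_{\mu\nu}R^{\mu\nu}$ has one tachyon for either sign of $\beta$. Its mass--radius relation, found to be a curve in perturbation theory, is in fact a \emph{finite set of points} on any compact branch along which the proper radius is strictly monotone with nonzero slope. There is one star for each integer $j$ that fits on the branch, with proper radius close to $\pi\ell\,[j+(n-1)/2]$, where $\ell^2=\beta$ for $\beta>0$ and $\ell^2=2|\beta|$ for $\beta<0$. For all the stars that exist we prove an error bound for first order perturbation theory. To that accuracy their masses and radii are those of general relativity with an explicitly shifted EoS.
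\end{abstract}

\section{Introduction}

General relativity (GR) has passed every test in the solar system and in binary pulsars. Nevertheless, quantum corrections are expected to add higher powers of the curvature to its action, and such terms are also used in cosmology. A theory modified in this way must still describe compact stars. Neutron stars are a natural place to check this, since they combine strong gravity with a large Ricci curvature.

In four dimensions the Gauss--Bonnet identity reduces the quadratic corrections to two terms,
\begin{equation}\label{action}
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\left(R+\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}\right)+\mathcal S_{\rm matter}.
\end{equation}
Besides the graviton, this theory contains a spin-0 mode and a spin-2 ghost \cite{stelle}. Their inverse squared masses are
\begin{equation}\label{kappa}
\kappa_0=2(3\alpha+\beta),\qquad \kappa_2=-\beta .
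\end{equation}
A mode with $\kappa_l<0$ is a tachyon. Its static field behaves as $\cos(kr+\delta)/r$ instead of decaying exponentially.

Neutron stars in this theory were first studied mostly by expanding in the couplings. The $R^2$ term was treated in \cite{cooney,ade}. Deliduman, Ek\c{s}i and Kele\c{s} \cite{dek} treated the case $\alpha=0$. They obtained continuous mass--radius (M-R) curves for both signs of $\beta$ and inferred $|\beta|\lesssim5\times10^{11}$ cm$^2$. The same method has recently been applied to cubic curvature terms \cite{numajiri}. The expansion is singular, because the couplings multiply the highest derivatives, so it does not show that any exact solution lies near the perturbative one. For $\alpha=0$ this is a real concern: $\kappa_0\kappa_2=-2\beta^2$, and one mode is always a tachyon.

Work on the full equations has used series expansions \cite{lpps}, matched asymptotics for the $R^2$ term \cite{ace}, and numerical integration \cite{santos,bs21,sz}. The closest study is that of Bonanno and Silveravalle \cite{bs21}, who constructed stars numerically for $\kappa_0,\kappa_2>0$. A computer assisted existence proof is available for a vacuum black hole of Einstein--Weyl gravity \cite{gj}. For tachyonic couplings, oscillating exteriors were found around black holes \cite{bs19} and around stars of $R+\alpha R^2$ gravity \cite{resco,aoc}. The computed stellar solutions are not asymptotically flat \cite{aoc,revisited}. It is also known that matching an $R^2$ star to an exactly Schwarzschild exterior requires fine tuning \cite{ganguly,feng}. We know of no existence theorem for stars when both massive modes are present.

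The present work goes beyond these studies in three ways. (i) We prove existence and uniqueness of exact stars in the tachyon-free theory at small coupling, with no weak field assumption (Theorem~\ref{thm1}). (ii) When one mode is a tachyon, of either spin, we determine which stars exist (Theorem~\ref{thm2}). They form a discrete sequence, and this case contains the model of \cite{dek} for both signs of $\beta$. (iii) We bound the error of the first order M-R relation (Theorem~\ref{thm3}).

Several ingredients are borrowed. Auxiliary fields for quadratic gravity are standard \cite{how}, and our fixed point argument is of Lyapunov--Perron type. The cancellation of an oscillating tail at isolated parameter values is familiar from nonradiating sources \cite{goedecke} and embedded solitons \cite{ymk}. It is well known that Ricci terms can be traded for matter contact terms \cite{huber}, and that such terms can imitate a change of EoS \cite{ds,psv}. We do not study dynamical stability, which both the ghost and the tachyons put in doubt.

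In \S2 we bring the exact field equations into a form that separates the Tolman--Oppenheimer--Volkoff (TOV) variables from the massive modes. In \S3 we solve these equations and derive the M-R relation. The scope of the results is discussed in the conclusions.

\section{Modified TOV equations}

We set $G=c=1$ and use the proper radial distance $s$ as the coordinate,
\begin{equation}
g=-N^2dt^2+ds^2+r^2d\Omega^2 .
\end{equation}
A prime denotes $d/ds$. Put $q=r'$, $a=N'/N$, $b=q/r$ and $\Box=\partial_s^2+(a+2b)\partial_s$. The independent curvature components are
\begin{equation}
A=N''/N,\qquad B=ab,\qquad C=r''/r,\qquad D=(q^2-1)/r^2 .
\end{equation}
We define $X=X_0$ and $Y=X_2$ by
\begin{equation}\label{aux}
A+D=Y-\tfrac12X,\qquad B+C=-\tfrac12(X+Y).
\end{equation}
Then $R=3X$, and the square of the Weyl tensor is $3Y^2$. Up to the Gauss--Bonnet term, the Lagrangian in \eqref{action} is $R+\frac32\kappa_0X^2-\frac32\kappa_2Y^2$.

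The matter is a barotropic perfect fluid. We describe it by the enthalpy $h=\int_0^p dp/(\rho+p)$, so that $dp/dh=\rho+p$. Hydrostatic equilibrium reads $h'=-a$. We normalize time so that $N=e^{-h}$, which also defines $h<0$ outside the star. The fluid Lagrangian is then $p$, regarded as a function of $N$.

Introduce
\begin{equation}
\phi=\kappa_0X,\quad \chi=\kappa_2Y,\quad F=1+\phi+\chi,\quad H=1+\phi-\tfrac12\chi,\quad U=\tfrac32(\phi X-\chi Y).
\end{equation}
The gravitational Lagrangian equals $-2F(A+D)-4H(B+C)-U$. In this form $F$ and $H$ may be varied independently, and their equations are \eqref{aux}. After integration by parts the reduced Lagrangian is
\begin{equation}
2\left[N'(r^2F)'-NF(r'^2-1)+2N(Hr)'r'\right]-Nr^2U+16\pi Nr^2p .
\end{equation}
Symmetry reduction of the action is legitimate here \cite{palais}, provided that $g_{ss}$ is restored and varied as well. Varying $N$, $g_{ss}$ and $r$ gives, in turn,
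\begin{align}
F''+b(2\phi'+5\chi')+3b^2\chi+F(2C+D)+\tfrac12U&=-8\pi\rho,\label{tt}\\
aF'+b(2\phi'-\chi')-3b^2\chi+F(2B+D)+\tfrac12U&=8\pi p,\label{rr}\\
\Box H-bF'+FA+(2H-F)(B+C)+\tfrac12U&=8\pi p.\label{ang}
\end{align}

The key step is to choose a mass function whose derivative contains $X$ and $Y$ only in terms multiplied by the couplings. We define $m$ by
\begin{equation}\label{mdef}
-\frac{2m}{r^3}=FD+bF'+3b^2\chi+\frac U6,
\quad\text{that is,}\quad
(F+3\chi)q^2+rF'q=F-\frac{2m}r-\frac{r^2U}6 .
\end{equation}
Differentiate this, using \eqref{tt}, $(r^3D)'=r^2q(2C+D)$ and $U'=3(X\phi'-Y\chi')$. The result is the modified TOV system
\begin{equation}\label{tov}
h'=-a,\qquad r'=q,\qquad m'=4\pi r^2q\rho-\tfrac12r^3\Pi .
\end{equation}
Here $q$ is the positive root of \eqref{mdef}, and by \eqref{rr} and \eqref{aux}
\begin{align}
a&=\frac{8\pi p+2m/r^3+b(2\chi'-\phi')+6b^2\chi-U/3}{F'+2bF},\label{a}\\
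\Pi&=(C+D+\tfrac12X)\phi'+(C+D-\tfrac12Y)\chi'+6bC\chi,\qquad C=-\tfrac12(X+Y)-ab .\label{Pi}
\end{align}

The combination $\eqref{tt}+\eqref{rr}+2\times\eqref{ang}$ gives an equation for $X$. Subtracting that equation from $\eqref{tt}+\eqref{rr}$ and eliminating $FD$ by \eqref{mdef} gives one for $Y$:
\begin{equation}\label{wave}
\kappa_l\left[\Box-l(l+1)b^2\right]X_l-X_l=S_l+Q_l,\qquad l=0,2,
\end{equation}
where
\begin{equation}
S_0=-\frac{8\pi}3(\rho-3p),\quad S_2=\frac{4m}{r^3}-\frac{16\pi}3\rho,\quad Q_0=0,\quad Q_2=Y\left[(\kappa_0+\kappa_2)X+2\kappa_2Y\right].
\end{equation}
From \eqref{tov} we also have
\begin{equation}\label{S2}
(r^3S_2)'=-r^3\left(2\Pi+\tfrac{16\pi}3\rho'\right).
\end{equation}
No approximation has been made. For vanishing couplings, \eqref{tov} is the TOV system and $X_l=-S_l$.

Conversely, \eqref{tov} and \eqref{wave} imply all the field equations, provided that $F'+2bF\ne0$ and the root of \eqref{mdef} is simple. Reversing the algebra gives \eqref{rr} and \eqref{tt}, with $C$ taken from \eqref{Pi}. Differentiating \eqref{mdef} then gives $(r''/r-C)\,[2(F+3\chi)q+rF']=0$, so $C=r''/r$. It remains to show that $E=A+D-Y+X/2$ vanishes, and that the left side minus the right side of \eqref{ang}, which we call $\Theta$, vanishes too. The $X$ equation gives $\Theta=FE$. Reparametrization invariance of the reduced action gives $2b\Theta+F'E=0$. Hence $E=\Theta=0$.

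\section{Solution of the neutron star structure}

\subsection{The Problem Solved}

We fix $(\alpha_1,\beta_1)$ with $\beta_1(3\alpha_1+\beta_1)\ne0$ and take $(\alpha,\beta)=\epsilon^2(\alpha_1,\beta_1)$ with $\epsilon$ small. The unit of length is fixed, say a typical stellar radius. The lengths $\epsilon_l=|\kappa_l|^{1/2}$ are constant multiples of $\epsilon$. We use the weights
\begin{equation}
\nu=\frac1{s+\epsilon},\qquad \theta=s\nu,\qquad \omega=\frac{\nu}{(1+s)^2},\qquad \tau=\epsilon\theta\omega ,
\end{equation}
and for $\X=(X_0,X_2)$ the norm
\begin{equation}
\|\X\|=\|X_0\|_0+\|X_2\|_2,\qquad \|v\|_l=\sup_{s>0}\ \omega^{-1}\left(\theta^{-l}|v|+\epsilon\theta^{-1}|v'|\right).
\end{equation}

Fix a sufficiently large constant $K$. An \emph{admissible star} is a solution on $0<s<\infty$ with $r(0)=0$, $q(0)=1$, bounded curvature at the center, and $\|\X\|\le K$. Its central enthalpy is denoted by $\lambda=h(0)$. This class contains every star with a smooth center for which $|\partial_s^kX_l|\le K'\epsilon^{-k}(1+s)^{-3}$, $k\le2$, once $K$ is large compared with $K'$. Thus we ask for bounded curvature with the Schwarzschild falloff, but we allow it to oscillate on the short scale $\epsilon$.

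Constants may depend on $K$, $\alpha_1$, $\beta_1$, the EoS and the interval $I$ introduced below. The notation $f=O(g)$ means $|f|\le cg$. The notations $f\lesssim g$ and $f=\tilde O(g)$ allow an additional fixed power of $|\ln\epsilon|$. Every statement below holds for all sufficiently small $\epsilon$.

\subsection{Equation of State}

We assume that $\rho=p=0$ for $h\le0$, and that for $h>0$ the density is increasing and has the form
\begin{equation}\label{eos}
\rho=h^n\varrho(h),\qquad 1<n<2,
\end{equation}
with $\varrho$ smooth and positive on $[0,\infty)$. This fixes only the behavior at the surface and leaves the core arbitrary, apart from smoothness. A nonrelativistic degenerate gas at the surface has $n=3/2$. Note that $\rho$ is $C^1$ in $h$ and that $\rho_{hh}$ is locally integrable.

Let $I$ be a compact interval of positive central enthalpies. We assume that the GR stars have finite radius for $\lambda$ in a neighborhood of $I$; see \cite{rs,makino} for criteria. A bar denotes the GR star with central enthalpy $\lambda$. It has a smooth center, $\sup 2\bar m/\bar r<1$, and $\bar a>0$ for $s>0$ \cite{rs}. Its curvature is $\bar X_l=-\bar S_l$, and $\|\bar\X\|=O(1)$. We take $K>1+\sup\|\bar\X\|$. For any star, $s_*$ is the proper radius, $R_*=r(s_*)$ is the areal radius, and $M=m(\infty)$.

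\subsection{Analytical Method}

We first solve \eqref{tov} for given $\X$. We then invert the linear part of \eqref{wave}, and close the argument by a contraction.

\subsubsection{The TOV variables}

Differences of $y=(h,r,m)$ are measured by
\[
|\delta y|=\sup_{s>0}\left(|\delta h|+\frac{|\delta r|}s+\frac{|\delta m|}{s^3\omega}\right).
\]
The strength with which $\X$ enters \eqref{tov} is measured by
\[
|\X|_*=\sup_{s>0}\ \tau^{-1}\left(s\omega|\phi|+|\chi|/s+|\phi'|+|\chi'|\right).
\]
The definitions give $|\X|_*=O(\|\X\|)$, while the smooth GR profile has $|\bar\X|_*=O(\epsilon)$.

For source terms we use two norms. Let $[g]_l$ be the least $c$ such that
\begin{equation}\label{source}
|g|\le c\,\theta^l\omega,\qquad \int_s^\infty|(zg(z))'|\,dz\le c\,(1+s)^{-2}\qquad\text{for all }s>0 .
\end{equation}
Define $\langle g\rangle_l$ in the same way, with the integrand replaced by $z|g(z)|/\epsilon$. In particular,
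\begin{equation}\label{rough}
\langle\theta^l\nu\omega\rangle_l\lesssim\epsilon^{-1}.
\end{equation}

\begin{lemma}\label{L1}
For $\lambda\in I$ and $\|\X\|\le K$, the system \eqref{tov} has a unique solution $y[\lambda,\X]$ on $(0,\infty)$ that is regular at the center, and $y[\lambda,0]=\bar y$. For two sets of data put $\Lambda=|\delta\lambda|+\epsilon\|\delta\X\|$. Then
\begin{equation}\label{lip}
|\delta y|\lesssim\Lambda,\qquad |\delta a|+|\delta b|\lesssim\frac{\theta\Lambda}{1+s}+\tau\|\delta\X\|,\qquad [\delta S_l]_l\lesssim\Lambda .
\end{equation}
If the two curvatures are $\X$ and $0$, then $\|\delta\X\|$ may be replaced by $|\X|_*$. If $|\X|_*\lesssim\epsilon$, then at fixed $\X$
\begin{equation}\label{var}
\int_0^\infty s\,\big|\partial_\lambda(S_l-\bar S_l)\big|\,ds\lesssim\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
We work in a small fixed ball about $\bar y$. There $r$ is comparable to $s$, $m=O(s^3\omega)$, $1-2m/r$ is bounded below, and the matter vanishes beyond a fixed radius. Let $q_0=(1-2m/r)^{1/2}$ and $a_0=(m+4\pi r^3p)/(r^2q_0)$ be the GR expressions. We have $s^2\omega\le1$, $s\tau\le\epsilon$ and $U=O(\omega|\phi|+\omega|\chi|)$. Equations \eqref{mdef}, \eqref{a} and \eqref{Pi} therefore give $C,D=O(\omega)$ and
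\begin{equation}\label{force}
q-q_0=O(s\tau|\X|_*),\qquad a-a_0=O(\tau|\X|_*),\qquad \Pi=O(\omega\tau|\X|_*).
\end{equation}
The quantities $r(F'+2bF)$ and $2(F+3\chi)q+rF'$ are bounded away from zero.

Let $e(s)$ be $|\delta y|$ with the supremum restricted to $(0,s]$. The three quantities in \eqref{force} are algebraic in $r,m,p,X_l,X_l'$. Their differences obey the same bounds, with $|\X|_*$ replaced by $|\X|_*e+\|\delta\X\|$. Also $\delta q_0=O(s^2\omega e)$ and $\delta a_0=O(s\omega e)$.

Write \eqref{tov} as integral equations with $h(0)=\lambda$ and $r(0)=m(0)=0$. Since $s^3\omega$ is increasing, their right sides change on $(0,s]$, in the weighted norm, by at most
\[
|\delta\lambda|+c\,\epsilon\, e(s)+c\int_0^s\left[(1+z)^{-2}+\tau\right]e\,dz+c\,\|\delta\X\|\Big(\epsilon+\int_0^\infty\tau\,dz\Big).
\]
The kernel is integrable, uniformly in $\epsilon$, and $\int\tau\,dz=O(\epsilon|\ln\epsilon|)$. Picard iteration with a bounded exponential weight gives existence, and Gronwall's inequality gives $|\delta y|\lesssim\Lambda$. Any regular solution lies in the ball near $s=0$ and cannot leave it, by the same inequality. This proves uniqueness.

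The bound on $\delta a$ follows at once, as does the bound on $\delta b$ for $s\ge1$. For $s\le1$ we have $\delta q\lesssim s\theta\Lambda+s\tau\|\delta\X\|$. The same bound holds for the average $\delta r/s$, which gives the bound on $\delta b$.

The pointwise condition in \eqref{source} is immediate for $\delta S_0$, and for $\delta S_2$ away from the center. Near the center we integrate \eqref{S2}, with $\rho'=-\rho_ha$, and find $\delta S_2\lesssim s\theta\Lambda+s\omega\tau(\Lambda+\|\delta\X\|)\lesssim\theta^2\omega\Lambda$. For the integral condition, \eqref{S2} gives
\[
|(s\,\delta S_l)'|\lesssim\omega\Lambda+s|\delta\rho'|+s|\delta p'| .
\]
The only term that is not Lipschitz is $\delta\rho_h$ at the surface. There both functions $h$, and their convex combinations, have slope bounded away from zero. Since $\rho_{hh}$ is integrable,
\begin{equation}\label{rhoh}
\int|\delta\rho_h|\,ds=O(\sup|\delta h|).
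\end{equation}
This proves \eqref{lip}. For comparison with $\X=0$ we use \eqref{force} directly.

Finally, \eqref{tov} is $C^1$ in $y$, so $\partial_\lambda y$ solves the linearized integral equations. If $|\X|_*\lesssim\epsilon$, then $|y-\bar y|\lesssim\epsilon^2$. By \eqref{force} and \eqref{rhoh}, the linear integral operators at $y$ and at $\bar y$ differ by $\tilde O(\epsilon^2)$. Hence $|\partial_\lambda y-\partial_\lambda\bar y|\lesssim\epsilon^2$. Using \eqref{rhoh} once more, together with $\int s\omega\,ds\le1$, we get \eqref{var}.
\end{proof}

\subsubsection{The massive modes}

Let $\Delta_l=\partial_s^2+2s^{-1}\partial_s-l(l+1)s^{-2}$, and consider
\begin{equation}\label{helm}
\kappa_l\Delta_lv-v=g .
\end{equation}
With $x=s/\epsilon_l$, $\sigma={\rm sgn}\,\kappa_l$ and $f=sg$, this becomes
\[
(sv)_{xx}-\left[l(l+1)x^{-2}+\sigma\right]sv=\sigma f .
\]
Let $J$ and $Z$ be homogeneous solutions with $J_xZ-JZ_x=1$, where $J=O(x^{l+1})$ and $Z=O(x^{-l})$ at the origin. For $\sigma=1$ we take $Z$ to decay as $e^{-x}$. For $\sigma=-1$ we take the Riccati--Bessel functions $J=xj_l(x)$ and $Z=-xy_l(x)$.

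Define the \emph{tail amplitude} by $\A_lg=\int_0^\infty Jf\,dx$ if $\sigma=-1$, and by $\A_lg=0$ if $\sigma=1$. Let $\eta$ be a smooth function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set
\begin{equation}\label{green}
\G_lg=-\frac\sigma s\left[Z\Big(\int_0^xJf\,dx-\eta(s)\A_lg\Big)+J\int_x^\infty Zf\,dx\right].
\end{equation}

\begin{lemma}\label{L2}
For continuous $g$, both $\|\G_lg\|_l$ and $|\A_lg|$ are $O(\min\{[g]_l,\langle g\rangle_l\})$. If $g$ is a sum of terms for which this minimum is finite, then \eqref{helm} has a solution with $\|v\|_l<\infty$ if and only if $\A_lg=0$. The solution is then unique and equals $\G_lg$.
\end{lemma}

\begin{proof}
Normalize the minimum to $1$, so that $|f|\le\theta^{l+1}(1+s)^{-2}$. Consider first $x\ge1$. For $\sigma=1$ the kernel and its derivative decay as $e^{-|x-x'|}$, so $sv$ and $(sv)_x$ are $O((1+s)^{-2})$ for $v=\G_lg$. For $\sigma=-1$, the functions $J$ and $Z$, their derivatives and their primitives are bounded on $x\geq1$. Then $\int_x^\infty Jf$ and $\int_x^\infty Zf$ are $O((1+s)^{-2})$. This follows directly if $\langle g\rangle_l\le1$, and after one integration by parts if $[g]_l\le1$. For $s\ge2$ the round bracket in \eqref{green} equals $-\int_x^\infty Jf$, and for $s\le2$ it is bounded. So the same estimates hold.

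For $x\le1$ we have $\int_0^xJf=O(x^{2l+3})$ and $\int_x^\infty Zf=O(1)$. Moreover $(J/x)_x=O(x)$ and $(Z/x)_x=O(x^{-l-2})$. Hence $v=O(x^l/\epsilon)$ and $\epsilon v'=O(x/\epsilon)$, as required.

Every solution that is bounded at the center is \eqref{green} without the $\eta$ term, plus $c_1J/s$. For $\sigma=1$, decay forces $c_1=0$. For $\sigma=-1$ we have $sv=c_1J+(\A_lg)Z+o(1)$ at infinity, so decay forces $c_1=\A_lg=0$.
\end{proof}

We next absorb the curvature of the background. Fix a reference value $\lambda_0\in I$, denote its GR star by hats, and consider $\lambda=\lambda_0+O(\epsilon)$. Put
\[
\zeta=\hat r\hat N^{1/2}/s,\qquad \hat V=\frac{(s\zeta)''}{s\zeta}=\hat B+\hat C+\tfrac12\hat A-\tfrac14\hat a^2 .
\]
The function $\zeta$ is $C^3$ and bounded above and below, and $\zeta'=O(s(1+s)^{-2})$. Multiplication by $\zeta^{\pm1}$ is therefore bounded in all our norms. Equation \eqref{wave} is exactly \eqref{helm} for $v=\zeta X_l$ and $g=\zeta(S_l+P_l)$, where
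\begin{equation}\label{P}
P_l=\kappa_l\left[\hat V+l(l+1)(b^2-s^{-2})\right]X_l-\kappa_l\,(a+2b-\hat a-2\hat b)\,X_l'+Q_l .
\end{equation}

The leading source is $\zeta\bar S_l$. The next lemma shows that its tail is generated at the stellar surface.

\begin{lemma}\label{L3}
For $g=\zeta\bar S_l$ we have $\|\G_lg+g\|_l=O(\epsilon^n)$. If $\kappa_l<0$, put $\psi=\bar s_*(\lambda)/\epsilon_l-n\pi/2$. Then
\begin{equation}\label{tail0}
\A_lg=c_l\,\epsilon_l^n\cos\psi+O(\epsilon^2),\qquad
\partial_\lambda\A_lg=-c_l\,\epsilon_l^{n-1}\frac{d\bar s_*}{d\lambda}\sin\psi+O(\epsilon),
\end{equation}
where $c_l(\lambda)$ has a fixed sign and is bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
Let $\xi=\bar s_*-s$. The TOV equations show that $\bar h$ and $\bar r$ are $C^3$ across the surface, with $\bar h=\bar a(\bar s_*)\xi+O(\xi^2)$. Let $\eta_*(\xi)$ be a fixed smooth cutoff that equals $1$ near $\xi=0$ and is supported away from the center. By \eqref{eos},
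\[
sg=w_l\,\eta_*\,\xi_+^n+sg_{\rm reg},\qquad
w_0=\tfrac12w_2=-\tfrac{8\pi}3\,\bar s_*\,\zeta(\bar s_*)\,\varrho(0)\,\bar a(\bar s_*)^n .
\]
The remainder $g_{\rm reg}$ is $C^2$, and its third derivative is $O(|\xi|^{n-2})$ at the surface, which is integrable. At the center it is $s^l$ times a smooth function of $s^2$, and far away it is built from the Schwarzschild metric. Hence $[\Delta_lg_{\rm reg}]_l=O(1)$.

For any $C^2$ function $u$ of this kind, $-u$ solves \eqref{helm} with source $u-\kappa_l\Delta_lu$. Lemma~\ref{L2} then gives
\begin{equation}\label{parts}
\G_lu+u=\kappa_l\,\G_l\Delta_lu,\qquad \A_lu=\kappa_l\,\A_l\Delta_lu .
\end{equation}
So $g_{\rm reg}$ contributes $O(\epsilon^2)$ to both quantities. Split the singular part of $g$ with the cutoff $\eta(\xi/\epsilon)$. The piece supported in $\xi\le2\epsilon$ is $O(\epsilon^n)$ in both $\|\cdot\|_l$ and $\langle\cdot\rangle_l$. The other piece $u$ has $[\Delta_lu]_l=O(\epsilon^{n-2})$, so \eqref{parts} applies to it. This proves the first claim.

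For the amplitude we use the endpoint formula \cite{erdelyi}: for $\gamma>0$,
\begin{equation}\label{erd}
\int_0^\infty\eta_*(\xi)\,\xi^\gamma e^{-i\xi/\epsilon_l}\,d\xi=\Gamma(\gamma+1)\,\epsilon_l^{\gamma+1}e^{-i\pi(\gamma+1)/2}+O(\epsilon^k)\quad\text{for every }k .
\end{equation}
Here $J=\sin x$ for $l=0$, and $J=-\sin x-3x^{-1}\cos x+3x^{-2}\sin x$ for $l=2$. The last two terms contribute $O(\epsilon^2)$, by two integrations by parts. Taking $\gamma=n$ gives the first formula in \eqref{tail0}, with $c_l=-(-1)^{l/2}\Gamma(n+1)w_l$.

In the same way, $\partial_\lambda(sg)=n\,w_l\,(d\bar s_*/d\lambda)\,\eta_*\xi_+^{n-1}+su$, where $u$ is $C^1$ and $s\Delta_lu$ is integrable. Integrating by parts twice gives $\A_lu=\kappa_l\A_l\Delta_lu=O(\epsilon)$. Formula \eqref{erd} with $\gamma=n-1$ gives the leading term, and one integration by parts bounds the corrections to $J$ by $O(\epsilon)$.
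\end{proof}

\subsubsection{The coupled problem}

Evaluate $S_l$ and $P_l$ on $y[\lambda,\X]$, and define
\[
\Phi_l(\lambda,\X)=\zeta^{-1}\G_l\left[\zeta(S_l+P_l)\right].
\]

\begin{lemma}\label{L4}
The map $\Phi$ has a unique fixed point $\X_\lambda$ in the ball $\|\X\|\le K$. It is Lipschitz in $\lambda$ and satisfies
\begin{equation}\label{close}
\|\X_\lambda-\bar\X\|\lesssim\epsilon^n,\qquad |y[\lambda,\X_\lambda]-\bar y|\lesssim\epsilon^2 .
\end{equation}
Let $\A_l(\lambda)=\A_l[\zeta(S_l+P_l)]$ be its tail amplitudes. An admissible star with central enthalpy $\lambda$ exists if and only if $\A_0(\lambda)=\A_2(\lambda)=0$. It is then unique, smooth at the center, and asymptotically flat with ADM mass $M$. Finally,
\begin{equation}\label{tail}
\A_l(\lambda)=\A_l[\zeta\bar S_l]+\mathcal R_l(\lambda),\qquad |\mathcal R_l|\lesssim\epsilon^2,\qquad {\rm Lip}\,\mathcal R_l\lesssim\epsilon .
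\end{equation}
\end{lemma}

\begin{proof}
\emph{Contraction.} Lemma~\ref{L1} gives $|a-\hat a|+|b-\hat b|\lesssim\epsilon\theta\nu$, and hence $|b^2-\hat b^2|\lesssim\nu$. The functions $\hat V$ and $\hat b^2-s^{-2}$ are bounded by $c(1+s)^{-2}$. Inspecting the terms of \eqref{P} with the help of \eqref{lip}, we find
\begin{equation}\label{Pest}
|P_l|\lesssim\epsilon^2\theta^l\nu\omega,\qquad
|\delta P_l|\lesssim\epsilon^2\theta^l\nu\omega\left(|\delta\lambda|+\|\delta\X\|\right)+\epsilon^2\theta\nu\,|X_l'|\,\Lambda .
\end{equation}
In the ball, $|X_l'|\le K\theta\omega/\epsilon$. By \eqref{rough}, $\langle P_l\rangle_l\lesssim\epsilon$ and $\langle\delta P_l\rangle_l\lesssim\Lambda$. Lemmas~\ref{L1}--\ref{L3} now give
\[
\|\Phi-\bar\X\|\lesssim\epsilon,\qquad \|\delta\Phi\|\lesssim|\delta\lambda|+\epsilon\|\delta\X\| .
\]
So $\Phi$ is a contraction of the ball, and its fixed point obeys $\|\delta\X_\lambda\|\lesssim|\delta\lambda|$.

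\emph{Improved estimates.} Since $\|\X_\lambda-\bar\X\|\lesssim\epsilon$, the fixed point satisfies
\[
|X_l'|\lesssim\theta\omega,\qquad |\X_\lambda|_*\lesssim\epsilon,\qquad \|\X_\lambda-\hat\X\|\lesssim\epsilon .
\]
Lemma~\ref{L1} then yields $|y-\bar y|\lesssim\epsilon^2$, $[S_l-\bar S_l]_l\lesssim\epsilon^2$ and $|a-\hat a|+|b-\hat b|\lesssim\epsilon\theta/(1+s)$. Let $\hat P_l$ be \eqref{P} evaluated on the reference GR star. It is $C^1$, and $[\hat P_l]_l=O(\epsilon^2)$. The preceding bounds give $|P_l-\hat P_l|\lesssim\epsilon^3\theta^l\nu\omega$, so $\langle P_l-\hat P_l\rangle_l\lesssim\epsilon^2$. Lemmas~\ref{L2} and \ref{L3} now give \eqref{close} and $|\mathcal R_l|\lesssim\epsilon^2$.

\emph{Lipschitz bound.} We have $\mathcal R_l=\A_l[\zeta(S_l-\bar S_l+P_l)]$, and we vary $\X$ and $\lambda$ one at a time. Changing $\X$ changes $\mathcal R_l$ by $\tilde O(\epsilon\|\delta\X_\lambda\|)=\tilde O(\epsilon|\delta\lambda|)$. Now change $\lambda$ with $\X$ held at a fixed point. Because $|X_l'|\lesssim\theta\omega$, \eqref{Pest} improves to $\langle\delta P_l\rangle_l\lesssim\epsilon|\delta\lambda|$. The term $S_l-\bar S_l$ contributes $\tilde O(\epsilon|\delta\lambda|)$, by \eqref{var} and the bound $|\A_lg|\le c\,\epsilon^{-1}\int s|g|\,ds$. This proves \eqref{tail}.

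\emph{Equivalence.} An admissible star has $y=y[\lambda,\X]$ by Lemma~\ref{L1}. By Lemma~\ref{L2} it is a fixed point of $\Phi$ with vanishing amplitudes. Conversely, such a fixed point is $C^2$ and solves \eqref{tov} and \eqref{wave}. By \S2 it solves all the field equations, and \eqref{aux} shows that $N$ and $r$ are $C^4$. At infinity \eqref{force} gives $m=M+O(s^{-2})$, $q^2=1-2M/r+O(r^{-2})$ and $a=M/r^2+O(r^{-3})$. So the star is asymptotically flat with ADM mass $M$.

\emph{Smoothness at the center.} Let $\mathcal E_k$ denote the functions near $s=0$ that have $k$ bounded derivatives with respect to $s^2$. The averages $s^{-\gamma}\int_0^sz^{\gamma-1}(\cdot)\,dz$, $\gamma>0$, preserve $\mathcal E_k$. Put $u=Y/r^2$, and suppose that
\[
h,\quad q,\quad r/s,\quad m/s^3,\quad X,\quad X'/s,\quad u,\quad su'
\]
lie in $\mathcal E_k$, as they do for $k=0$. Then so do $a/s$, $C$, $D$, $\Pi/s$ and, by \eqref{S2}, $S_2/s^2$. In \eqref{wave} we have
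\[
\Box X=\frac{(Nr^2X')'}{Nr^2},\qquad \Box Y-6b^2Y=\frac{(Nr^6u')'}{Nr^4}-(X+Y)Y .
\]
Integrating these equations, together with $h'=-a$, $q'=rC$, $r'=q$ and \eqref{S2}, places all eight functions in $\mathcal E_{k+1}$. Induction completes the proof.
\end{proof}

\subsection{The effect of $\alpha$ and $\beta$ on the M-R relation}

Lemma~\ref{L4} reduces the stellar structure problem to one scalar equation for each tachyon.

\subsubsection{No tachyon}

\begin{theorem}\label{thm1}
Let $\beta<0$ and $3\alpha+\beta>0$. For every $\lambda\in I$ there is exactly one admissible star. Its mass and radius depend continuously on $\lambda$ and differ from their GR values by $\tilde O(\epsilon^2)$.
\end{theorem}

\begin{proof}
Both amplitudes vanish by definition, so Lemma~\ref{L4} applies at every $\lambda$. The surface is a transversal zero of $h$, so the estimates on $y$ carry over to $s_*$ and $R_*$.
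\end{proof}

The theorem does not require the GR star to be stable. It holds at the maximum mass and beyond it.

\subsubsection{Tachyonic couplings}

For a mode with $\kappa_l<0$ and an integer $j$, define the cell
\[
I_j=\left\{\lambda:\ \left|\frac{\bar s_*(\lambda)}{\pi\epsilon_l}-\frac{n-1}2-j\right|\le\frac12\right\},
\]
where $\lambda$ ranges over a small fixed neighborhood of $I$.

\begin{theorem}\label{thm2}
Let $\kappa_l<0$ for $l=0$ or $l=2$.
\begin{enumerate}
\item[(a)] Every admissible star with $\lambda\in I$ satisfies, for some integer $j$,
\begin{equation}\label{rule}
s_*=\pi\epsilon_l\left(j+\frac{n-1}2\right)+\tilde O(\epsilon^{3-n}).
\end{equation}
\item[(b)] If $d\bar s_*/d\lambda\ne0$ on $I$, each cell that meets $I$ contains the central enthalpy of at most one admissible star.
\item[(c)] If in addition the other mode is not a tachyon, each such cell contains exactly one. The number of admissible stars with $\lambda\in I$ is then $|\Delta\bar s_*|/(\pi\epsilon_l)+O(1)$, where $\Delta\bar s_*$ is the change of $\bar s_*$ across $I$.
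\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{tail0} and \eqref{tail},
\begin{equation}\label{amp}
\epsilon_l^{-n}\A_l(\lambda)=c_l\cos\psi+\tilde O(\epsilon^{2-n}),
\end{equation}
and the error tends to zero because $n<2$. For (a), take $\lambda_0=\lambda$. Then $\A_l(\lambda)=0$ forces $\psi=\pi(j-\frac12)+\tilde O(\epsilon^{2-n})$. Since $s_*-\bar s_*\lesssim\epsilon^2$, this is \eqref{rule}.

For (b), enlarge $I$ slightly so that it contains the cells in question. Each cell is an interval of length $O(\epsilon)$, so a single reference value $\lambda_0$ serves for all of it. Across the cell, $\psi-\pi(j-\frac12)$ runs from $-\pi/2$ to $\pi/2$. Where its modulus is at least $\pi/4$, \eqref{amp} shows that $\A_l\ne0$. On the remaining middle part, \eqref{tail0} and \eqref{tail} give, almost everywhere,
\[
\epsilon_l^{1-n}\frac{d\A_l}{d\lambda}=-c_l\frac{d\bar s_*}{d\lambda}\sin\psi+\tilde O(\epsilon^{2-n}).
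\]
This has a fixed sign, so the Lipschitz function $\A_l$ is strictly monotone there. By \eqref{amp} it has opposite signs at the two ends of the cell. It therefore has exactly one zero in the cell.

Lemma~\ref{L4} now gives (b). It also gives (c), because the other amplitude then vanishes identically.
\end{proof}

The spacing in \eqref{rule} is half a tachyon wavelength, and the error is small compared with it. The leading term involves the EoS only through the surface index $n$. If both modes are tachyons, \eqref{rule} must hold for $l=0$ and for $l=2$ at once. We do not decide when such coincidences produce a star.

For the model of \cite{dek}, with $\alpha=0$, part (c) applies for both signs of $\beta$. The tachyon has spin 2 for $\beta>0$ and spin 0 for $\beta<0$. With $n=3/2$ the stars have
\begin{equation}\label{model}
s_*=\pi\ell\left(j+\tfrac14\right)+\tilde O(|\beta|^{3/4}),\qquad
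\ell=\begin{cases}\sqrt\beta,&\beta>0,\\[2pt] \sqrt{2|\beta|},&\beta<0.\end{cases}
\end{equation}
The M-R relation on $I$ thus consists of finitely many points. Their number grows as $|\beta|^{-1/2}$, and they fill out the GR curve only in the limit $\beta\to0$.

\subsection{Validity of the Perturbative Approach}

Perturbation theory produces a formal star for every $\lambda$, since the term $\epsilon^n\cos(\bar s_*/\epsilon_l-n\pi/2)$ in the tail is not part of any power series in the couplings. We now show that it gives the right mass and radius whenever an exact star exists. Define a shifted EoS by
\begin{equation}\label{shift}
\tilde p(h)=p+4\pi\left[\alpha(\rho-3p)^2+\beta(\rho^2+3p^2)\right],\qquad \tilde\rho=\frac{d\tilde p}{dh}-\tilde p .
\end{equation}
Let $\tilde M$ and $\tilde R_*$ be the mass and radius of the GR star with this EoS and with central enthalpy
\[
\tilde\lambda=\lambda-8\pi\left[\alpha(\rho-3p)+\beta\rho\right]_{h=\lambda}.
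\]

\begin{theorem}\label{thm3}
For every admissible star with $\lambda\in I$, whatever the signs of $\kappa_0$ and $\kappa_2$, the first order values of $M$ and $R_*$ are correct up to $\tilde O(\epsilon^{n+1})$. Moreover,
\[
M=\tilde M+\tilde O(\epsilon^{n+1}),\qquad R_*=\tilde R_*+\tilde O(\epsilon^{n+1}).
\]
\end{theorem}

Since $n>1$, the error is smaller than the first order correction, which is of order $\epsilon^2$.

\begin{proof}
By \eqref{close} and Lemma~\ref{L1}, $|y[\lambda,\X_\lambda]-y[\lambda,\bar\X]|\lesssim\epsilon^{n+1}$. In the system \eqref{tov} for $y[\lambda,\bar\X]$, multiply the couplings by a parameter $\mu\in[0,1]$. Because $|\bar\X|_*=O(\epsilon)$, we have $|\partial_\mu y|\lesssim\epsilon^2$. The comparison of linearized equations used for \eqref{var} shows that $\partial_\mu y$ varies by $\tilde O(\epsilon^4)$ on $[0,1]$. Hence
\[
y[\lambda,\X_\lambda]=\bar y+y_1+\tilde O(\epsilon^{n+1}),\qquad y_1=\partial_\mu y\big|_{\mu=0}.
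\]
Here $y_1$ is the unique regular solution of the first order equations with $h_1(0)=0$. As the surface is a transversal zero of $h$, this proves the first claim.

To identify $y_1$ we use the standard field redefinition. Put $E_{\mu\nu}=G_{\mu\nu}-8\pi T_{\mu\nu}$ and $k_{\mu\nu}=16\pi(\alpha Tg_{\mu\nu}+\beta T_{\mu\nu})$. In four dimensions $R_{\mu\nu}R^{\mu\nu}=G_{\mu\nu}G^{\mu\nu}$ and $R=-G^\mu{}_\mu$, so
\[
\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}=16\pi(\tilde p-p)+k_{\mu\nu}E^{\mu\nu}+\alpha(E^\mu{}_\mu)^2+\beta E_{\mu\nu}E^{\mu\nu}.
\]
The terms quadratic in $E_{\mu\nu}$ have zero first variation on GR solutions, so they do not affect the first order equations. The substitution $g=\tilde g+k$ changes the Einstein--fluid Lagrangian by $-k_{\mu\nu}E^{\mu\nu}$ and cancels the linear term. What remains is GR with the pressure function $\tilde p$.

Thus, if $\tilde g$ is a GR star for \eqref{shift}, then $\tilde g+k$ solves the field equations to first order on each side of the surface. Since $k$ and $\bar\X$ are $C^1$, its variables $h,r,m$ are continuous across the surface. The $tt$ component of $k$ shows that $h(0)=\lambda$ corresponds to the central value $\tilde\lambda$. By uniqueness, this solution is $\bar y+y_1$ to first order.

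Outside the star $k=0$, so the two metrics have the same mass and areal radius. Finally, $\tilde\rho-\rho$ is $C^1$ in $h$ and $O(\epsilon^2)$. The first step of the proof therefore also shows that $\tilde M$ and $\tilde R_*$ differ from their first order expansions by $\tilde O(\epsilon^4)$.
\end{proof}

The first order equations printed in \cite{dek} replace $R_{\mu\nu}R^{\mu\nu}$ by $\rho^2+3p^2$, without the factor $(8\pi)^2$. We have not used them, and numerical values of $\beta$ obtained from them need not agree with those obtained from \eqref{shift}.

\subsection{Constraint on $\beta$}

By Theorem~\ref{thm3}, the first order displacement of the M-R curve cannot be distinguished from a change of EoS. A bound on $\beta$ based on that displacement is only as good as our independent knowledge of the EoS.

The discreteness in Theorem~\ref{thm2} cannot be absorbed in this way. Suppose that $\alpha=0$ and that two distinct admissible stars exist on a branch with $d\bar s_*/d\lambda\neq0$. They belong to different integers $j$. If their proper radii differ by $\delta s_*$, then \eqref{rule} gives
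\begin{equation}\label{bound}
\beta\le\frac{1+o(1)}{\pi^2}\,(\delta s_*)^2\quad(\beta>0),\qquad
|\beta|\le\frac{1+o(1)}{2\pi^2}\,(\delta s_*)^2\quad(\beta<0),
\end{equation}
where $o(1)$ tends to zero with $\beta$. The leading coefficients do not depend on the EoS.

For orientation, $\delta s_*=1$ km in \eqref{bound} corresponds to $|\beta|$ below about $10^9$ cm$^2$. At $|\beta|=10^{11}$ cm$^2$ the spacing in \eqref{model} would be 10 to 14 km, which is comparable to the whole stellar radius. These numbers are illustrations and not observational limits. We have not computed how small $\epsilon$ must be for the theorems to apply, and real stars rotate and have layered crusts.

\section{Conclusions}

In this paper we solved the stellar structure problem of quadratic gravity at small coupling without truncating the field equations. In the second section we introduced a mass function that turns the exact equations into a TOV system coupled to two massive wave equations. In the third section we solved this system by a contraction argument, and reduced asymptotic flatness to the vanishing of one amplitude for each tachyon.

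When there is no tachyon, every GR star on a compact range of central pressures continues to a unique exact star. This gives a proof, at small coupling, for the kind of solutions found numerically in \cite{bs21}. When there is one tachyon, exact stars exist only at the isolated proper radii \eqref{rule}. This is always the case in $R+\beta R_{\mu\nu}R^{\mu\nu}$ gravity. The continuous curves of perturbation theory then interpolate between isolated exact solutions, and their other points do not represent admissible stars. Where a star exists, its mass and radius are those of GR with the EoS \eqref{shift}, up to a proven error.

These results have definite limits. They concern static spherical stars with a smooth EoS and $1<n<2$, within the admissible class. They do not exclude solutions with much larger curvature or with a persistent oscillating tail. They say nothing about the massive high density branch reported in \cite{dek}, which appears where the corrections are no longer small. The lines $\beta=0$ and $\beta=-3\alpha$, on which one massive mode is absent, are not covered. It would be interesting to know how rotation changes the discrete sequence, and how far the sequence persists as $|\beta|$ grows.

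\end{document}
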